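\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lp}{\mathrm{L}}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\newcommand{\cw}{\mathcal{C}_w}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf Donsker-Type Theorem for BSDEs:\\[1ex]
A Short Proof of the Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
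We give a short proof of the theorem of Briand, Geiss, Geiss and Labart
(Bernoulli \textbf{27} (2021), 899--929) on the Wasserstein rate of the random
walk approximation of a Markovian BSDE with H\"older data. The continuous and the
discrete solution are compared at two different points of space, which removes
the need for H\"older estimates on either of them.
\end{abstract}

\section{Introduction}

The subject of this note is the BSDE
\begin{equation*}
  Y_t=g(B_T)+\int_t^T f(s,B_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\end{equation*}
where $B$ is a real Brownian motion, $g$ is $\ep$-H\"older, and $f$ is
$\alpha$-H\"older in time, $\ep$-H\"older in space and Lipschitz in $(y,z)$. It
is well posed by the theorem of \'Etienne Pardoux and Shige Peng~\cite{PP90}.

Replacing $B$ by a scaled random walk $B^n$ with $n$ steps gives a discrete
equation. Philippe Briand, Bernard Delyon and Jean M\'emin~\cite{BDM01} proved
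that its solution $(Y^n,Z^n)$ converges to $(Y,Z)$. For generators which are
Lipschitz in space, Christel Geiss, C\'eline Labart and Antti Luoto~\cite{GLL}
obtained the $\lp^2$-rate $n^{-\ep/4}$ by a Skorohod embedding. Then Philippe
Briand, Christel Geiss, Stefan Geiss and C\'eline Labart~\cite{BGGL} established
the Wasserstein estimates
\begin{equation*}
  W_r(Y^n_t,Y_t)\le C_r\,n^{-(\alpha\wedge\frac\ep2)}
  \quad\text{and}\quad
  W_r(Z^n_t,Z_t)\le \frac{C_r}{\sqrt{T-t}}\,n^{-(\alpha\wedge\frac\ep2)},
  \qquad r\ge1.
\end{equation*}
Their method was extended to mean field equations in~\cite{DGGLN}.

One has $(Y_t,Z_t)=(u,\nabla u)(t,B_t)$, where $u$ solves a semilinear heat
equation, and $(Y^n,Z^n)$ is given in the same way by the solution
$(U^n,\Delta^n)$ of a finite difference scheme. The proof in~\cite{BGGL}
estimates $u-U^n$ and $\nabla u-\Delta^n$ at a common point. But a coupling of $B$
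and $B^n$ evaluates these functions at two different points, and regularity
theory has to bridge the gap. This requires H\"older estimates for $u$ and
$\nabla u$, which are derived from a representation theorem of Jianfeng
Zhang~\cite{Zha05} and a Lipschitz regularization of $f$. The proof also needs the
time regularity of $\nabla u$, a priori estimates for discrete BSDEs, and a term
by term study of the gradient error.
\medskip

Our aim is to prove the same theorem (Theorem~\ref{en:main} below) without these
steps. Let $F$ and $F^n$ be the generator evaluated along the continuous and the
discrete solution. We estimate a single quantity,
\begin{equation*}
  M(t)=\sup_{x,y\in\rset}\;
  \frac{|F(t,x)-F^n(t,y)|}{|x-y|^\ep+(1+|x|)^\ep\,n^{-(\alpha\wedge\frac\ep2)}},
\end{equation*}
which is finite for each $n$ simply because of the growth of $F$ and $F^n$. The
main observation, Lemma~\ref{en:key}, is that a two-point bound of this kind is
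preserved when the heat semigroup acts on one function and the random walk
semigroup on the other. Taking gradients costs the usual factor
$(s-t)^{-1/2}$, and no H\"older regularity is required of the two functions. So $M$
satisfies a linear integral inequality and is bounded uniformly in $n$. Inserting
a coupling into the resulting two-point estimates gives the theorem.

From~\cite{BGGL} we keep the use of Emmanuel Rio's bound~\cite{Rio09} in the
central limit theorem, the discrete gradient formula, and its continuous
counterpart, which goes back to~\cite{MZ02,Zha05}. Solving the mild equation by a
contraction is standard, see~\cite{Hen81,FT02}. Doubling the space variable is a
classical device in error estimates for first order equations~\cite{Kuz76,CL84},
and a two-point bound for $u-U^n$ is among the conclusions of
\cite[Theorem~1.1]{DGGLN}. Our contribution is to run the Gronwall argument on the
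two-point bound itself. Apart from textbook facts, the proof uses only the
well-posedness of Lipschitz BSDEs and Rio's bound for Bernoulli variables, and a
proof of the latter is included in the appendix.

\section{Notation}

Fix $T>0$ and a real Brownian motion $B$ with its augmented filtration. Our
hypothesis is that of~\cite{BGGL}.

\begin{hyp}\label{H:A1}
The functions $g:\rset\to\rset$ and $f:[0,T]\times\rset^3\to\rset$ satisfy, for
some $\ep,\alpha\in\,]0,1]$ and all values of the arguments,
\begin{align*}
  |g(x)-g(x')|&\le\|g\|_\ep\,|x-x'|^\ep,\\
  |f(t,x,y,z)-f(t',x',y',z')|&\le\|f_t\|_\alpha\,|t-t'|^\alpha
  +\|f_x\|_\ep\,|x-x'|^\ep+L\,\big(|y-y'|+|z-z'|\big).
\end{align*}
\end{hyp}

\noindent{\bf Convention:} $C$ denotes a constant, changing from line to line,
which depends only on $T$, $\alpha$, $\ep$, $\|g\|_\ep$, $g(0)$, $\|f_t\|_\alpha$,
$\|f_x\|_\ep$, $L$ and $\sup_t|f(t,0,0,0)|$. A constant $C_r$ may also depend on
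$r$. We write $G$ for a standard normal variable and $F(t)$ for the function
$F(t,\cdot)$.
\medskip

Put $w(x):=(1+|x|)^\ep$, so that $w(x+y)\le w(x)+|y|^\ep\le 2\,w(x)w(y)$. Let $\cw$
be the space of continuous functions $\phi$ on $\rset$ with
$\|\phi\|_w:=\sup|\phi|/w<\infty$.

For $(t,x)\in[0,T]\times\rset$, let $B^{t,x}_s:=x+B_s-B_t$ and let
$(Y^{t,x},Z^{t,x})$ be the unique square integrable solution~\cite{PP90} of
\begin{equation}\label{eq:BSDE}
  Y^{t,x}_s=g(B^{t,x}_T)+\int_s^T f(a,B^{t,x}_a,Y^{t,x}_a,Z^{t,x}_a)\,da
  -\int_s^T Z^{t,x}_a\,dB_a,\qquad t\le s\le T.
\end{equation}
Set $u(t,x):=Y^{t,x}_t$. Proposition~\ref{en:mild} will show that
$\nabla u(s,B^{t,x}_s)$ is a continuous version of $Z^{t,x}_s$ on $[t,T[$. As
in~\cite{BGGL}, statements about $Z^{t,x}_s$ for fixed $s$ refer to this version.
\medskip

Let $n>TL$ be an integer and put $h:=T/n$ and $\ut:=h[t/h]$. Note that
\begin{equation}\label{eq:Lh}
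  Lh\le \frac{TL}{[TL]+1}<1 .
\end{equation}
Let $(\xi_k)_{k\ge1}$ be independent and uniform on $\{-1,1\}$, and define
\begin{equation*}
  S_m:=\xi_1+\dots+\xi_m,\qquad B^n_t:=\sqrt h\,S_{[t/h]},\qquad
  B^{n,t,x}_s:=x+B^n_s-B^n_t .
\end{equation*}
The discrete BSDE reads, for $\ut\le s\le T$,
\begin{equation}\label{eq:BSDEn}
  Y^{n,t,x}_s=g(B^{n,t,x}_T)
  +\int_{]s,T]}f(a,B^{n,t,x}_{a-},Y^{n,t,x}_{a-},Z^{n,t,x}_a)\,d\langle B^n\rangle_a
  -\int_{]s,T]}Z^{n,t,x}_a\,dB^n_a,
\end{equation}
where $\langle B^n\rangle_s=\us$, $Y^{n,t,x}$ is adapted, and $Z^{n,t,x}$ is
predictable and constant on the intervals $]kh,(k+1)h]$. It is solved by the
following scheme \cite[Proposition~5.1]{BDM01}. Put $U^n(T):=g$ and, for the grid
points $t=T-h,\dots,h,0$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
  \Delta^n(t,x)&=\tfrac1{2\sqrt h}\big(U^n(t+h,x+\sqrt h)-U^n(t+h,x-\sqrt h)\big),\\
  U^n(t,x)&=\tfrac12\big(U^n(t+h,x+\sqrt h)+U^n(t+h,x-\sqrt h)\big)+h\,F^n(t,x),\\
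  F^n(t,x)&=f\big(t+h,x,U^n(t,x),\Delta^n(t,x)\big).
\end{aligned}
\end{equation}
Since $Lh<1$, backward induction shows that these equations have a unique
solution and that $U^n(t)$, $\Delta^n(t)$ and $F^n(t)$ belong to $\cw$. For other
times $t$ we give the three functions their values at $\ut$. For $\xi=\pm1$ and a
grid point $t<T$, the scheme gives
\[
  U^n(t+h,x+\sqrt h\,\xi)=U^n(t,x)-hF^n(t,x)+\Delta^n(t,x)\sqrt h\,\xi,
\]
which is one step of~\eqref{eq:BSDEn}. Hence
\begin{equation}\label{eq:YZn}
  Y^{n,t,x}_s=U^n(s,B^{n,t,x}_s)\ \text{ for } s\in[t,T],\qquad
  Z^{n,t,x}_s=\Delta^n(s,B^{n,t,x}_s)\ \text{ for } s\in[t,T[,\ s\ne\us .
\end{equation}
When $t<T$ is a grid point, \eqref{eq:BSDEn} does not involve $Z^{n,t,x}_t$, and we
define it as the right limit $\Delta^n(t,x)$.

\section{Scaled random walk and two-point estimates}

The distance $W_r(X,X')$ is the minimum of $\|X-X'\|_{\lp^r}$ over all couplings of
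the laws of $X$ and $X'$. By Rio's theorem \cite[Theorem~2.1]{Rio09}, or by
Appendix~\ref{A:rio}, for each $r\ge1$ there is a $c_r<\infty$ such that
\begin{equation}\label{eq:rio}
  W_r(S_m,\sqrt m\,G)\le c_r\qquad\text{for all } m\ge0 .
\end{equation}
Errors will be measured by
\begin{equation*}
  \delta:=n^{-(\alpha\wedge\frac\ep2)},\qquad
  d(x,y):=|x-y|^\ep+\delta\,w(x),\qquad
  D(\phi,\psi):=\sup_{x,y\in\rset}\frac{|\phi(x)-\psi(y)|}{d(x,y)} .
\end{equation*}
We will use that $h^\alpha+h^{\ep/2}+\sqrt h\le C\delta$ and that $\delta\le d(x,y)$.
Since $\delta\le1$, both $w(x)$ and $w(y)$ are at most $d(x,y)/\delta$, so
\begin{equation}\label{eq:finite}
  D(\phi,\psi)\le\delta^{-1}\big(\|\phi\|_w+\|\psi\|_w\big).
\end{equation}

\begin{lemme}\label{en:coupling}
For $r\ge1$ and $0\le t\le s\le T$, there is a coupling $(X,X^n)$ of $B_s-B_t$ and
$B^n_s-B^n_t$ such that, for all $x,y\in\rset$,
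\begin{equation*}
  \|X-X^n\|_{\lp^r}\le C_r\sqrt h
  \qquad\text{and}\qquad
  \|d(x+X,y+X^n)\|_{\lp^r}\le C_r\,d(x,y).
\end{equation*}
\end{lemme}

\begin{proof}
Write $\us-\ut=mh$, couple $S_m$ and $G$ as in~\eqref{eq:rio}, and take
$X:=\sqrt{s-t}\,G$ and $X^n:=\sqrt h\,S_m$. The first bound holds because
$|\sqrt{s-t}-\sqrt{mh}|\le\sqrt h$. The second follows from the first, Jensen's
inequality, and $d(x+X,y+X^n)\le d(x,y)+|X-X^n|^\ep+\delta|X|^\ep$.
\end{proof}

For $\phi\in\cw$ and $0\le t<s\le T$ we define
\begin{align*}
  P_{t,s}\phi(x)&:=\e\big[\phi(B^{t,x}_s)\big],&
  Q_{t,s}\phi(x)&:=\e\Big[\phi(B^{t,x}_s)\,\frac{B_s-B_t}{s-t}\Big],\\
  P^n_{t,s}\phi(x)&:=\e\big[\phi(B^{n,t,x}_s)\big],&
  Q^n_{t,s}\phi(x)&:=\e\Big[\phi(B^{n,t,x}_s)\,\frac{B^n_s-B^n_t}{\us-\ut}\Big],
\end{align*}
with $0/0:=0$ and $P_{t,t}=P^n_{t,t}:=\mathrm{Id}$. Differentiating the Gaussian
density shows that $Q_{t,s}\phi=\nabla P_{t,s}\phi$. The next lemma is the heart of
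the proof.

\begin{lemme}\label{en:key}
For all $\phi,\psi\in\cw$ and $0\le t<s\le T$,
\begin{equation*}
  D(P_{t,s}\phi,P^n_{t,s}\psi)\le C\,D(\phi,\psi)
  \qquad\text{and}\qquad
  D(Q_{t,s}\phi,Q^n_{t,s}\psi)\le\frac{C}{\sqrt{s-t}}\,D(\phi,\psi).
\end{equation*}
\end{lemme}

\begin{proof}
By homogeneity we may assume that $D(\phi,\psi)\le1$. The coupling of
Lemma~\ref{en:coupling} for $r=2$ gives
\begin{equation}\label{eq:first}
  \|\phi(x+X)-\psi(y+X^n)\|_{\lp^2}\le C\,d(x,y),
\end{equation}
which proves the first inequality.

Put $\tau:=s-t$, $\tau_n:=\us-\ut$, $H:=X/\tau$ and $H^n:=X^n/\tau_n$. We have
$|\tau-\tau_n|\le h$, and either $\tau_n=0$ or $\tau_n\ge\max(h,\tau/2)$. Thus
$\|H\|_{\lp^2}=\tau^{-1/2}$ and $\|H^n\|_{\lp^2}\le\min(h^{-1/2},(2/\tau)^{1/2})$.
Moreover, $\tau(H-H^n)=X-X^n+(\tau_n-\tau)H^n$ has $\lp^2$-norm at most $C\sqrt h$.
Therefore
\begin{equation}\label{eq:weights}
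  \|H-H^n\|_{\lp^2}\le\frac C{\sqrt\tau}\,\min\big(1,(h/\tau)^{1/2}\big)
  \le\frac C{\sqrt\tau}\,\min\big(1,(h/\tau)^{\ep/2}\big).
\end{equation}
Since $H$ and $H^n$ are centered,
\begin{equation*}
  Q_{t,s}\phi(x)-Q^n_{t,s}\psi(y)
  =\e\big[\big(\phi(x+X)-\psi(y+X^n)\big)H^n\big]
  +\e\big[\big(\phi(x+X)-\psi(x)\big)(H-H^n)\big].
\end{equation*}
By~\eqref{eq:first}, the first term is at most $C\tau^{-1/2}d(x,y)$ in absolute
value. In the second we have subtracted $\psi(x)$ rather than $\phi(x)$, so the
two-point bound applies again:
\[
  \|\phi(x+X)-\psi(x)\|_{\lp^2}\le\|d(x+X,x)\|_{\lp^2}\le2\tau^{\ep/2}+\delta\,w(x).
\]
By~\eqref{eq:weights}, this term is at most
$C\tau^{-1/2}(h^{\ep/2}+\delta w(x))\le C\tau^{-1/2}d(x,y)$ in absolute value.
\end{proof}

\section{Representation results for \texorpdfstring{$u$, $\nabla u$, $U^n$ and $\Delta^n$}{the solutions}}

We now write both solutions in Duhamel form. Only continuity and growth are needed.

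\begin{prop}\label{en:mild}
Under Assumption~\ref{H:A1}, $u$ and $\nabla u$ are continuous on
$[0,T[\times\rset$. The function $F(t,x):=f(t,x,u(t,x),\nabla u(t,x))$ satisfies
$\|F(t)\|_w\le C/\sqrt{T-t}$ and, for $t<T$,
\begin{equation}\label{eq:mild}
  u(t)=P_{t,T}\,g+\int_t^TP_{t,s}F(s)\,ds,\qquad
  \nabla u(t)=Q_{t,T}\,g+\int_t^TQ_{t,s}F(s)\,ds .
\end{equation}
Moreover, $Y^{t,x}_s=u(s,B^{t,x}_s)$ a.s.\ for each $s\in[t,T]$, and
$Z^{t,x}_s=\nabla u(s,B^{t,x}_s)$ a.e.\ on $[t,T[\times\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1. A fixed point.}\quad By the Cauchy--Schwarz inequality there is an
$A_0=A_0(T)$ such that
\begin{equation}\label{eq:PQ}
  \|P_{t,s}\phi\|_w+\|Q_{t,s}\phi\|_w\le A_0\,\|\phi\|_w/\sqrt{s-t}.
\end{equation}
Let $\rho(t)=e^{\lambda(T-t)}/\sqrt{T-t}$ be the weight of
Lemma~\ref{en:gronwall} for $A=LA_0$. Let $E$ be the Banach space of continuous
functions $F$ on $[0,T[\times\rset$ with
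$\|F\|_E:=\sup_t\|F(t)\|_w/\rho(t)<\infty$. For $F\in E$, denote the two right-hand
sides in~\eqref{eq:mild} by $u_F$ and $v_F$. They are continuous on
$[0,T[\times\rset$: substitute $s=t+\theta(T-t)$, write $B_s-B_t$ as
$\sqrt{s-t}\,G$, and use dominated convergence, the integrands being locally
bounded by a multiple of $\theta^{-1/2}(1-\theta)^{-1/2}(1+G^2)$. By~\eqref{eq:PQ}
we may differentiate under the integral, so $v_F=\nabla u_F$.

Put $\Gamma F(t,x):=f(t,x,u_F(t,x),v_F(t,x))$. By~\eqref{eq:PQ} we have
$\|\Gamma0\|_E\le C$ and
\[
  \|\Gamma F(t)-\Gamma\tilde F(t)\|_w
  \le LA_0\,\|F-\tilde F\|_E\int_t^T\frac{\rho(s)}{\sqrt{s-t}}\,ds
  \le\tfrac12\,\rho(t)\,\|F-\tilde F\|_E .
\]
So $\Gamma$ has a fixed point $F$, and $\|F\|_E\le2\|\Gamma0\|_E\le C$. We set
$u_F(T):=g$.

\emph{Step 2. Identification.}\quad Let $\phi\in\cw$ and $t\le s<q\le T$. It\^o's
formula for the martingale $a\mapsto P_{a,q}\phi(B^{t,x}_a)$ gives
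\[
  \phi(B^{t,x}_q)=P_{s,q}\phi(B^{t,x}_s)+\int_s^qQ_{a,q}\phi(B^{t,x}_a)\,dB_a,
\]
and the integrand has norm at most
$\|\phi(B^{t,x}_q)\|_{\lp^2}\le C\,w(x)\|\phi\|_w$ in $\lp^2([s,q]\times\Omega)$. We
apply this to $\phi=g$ with $q=T$, and to $\phi=F(q)$ with $s<q<T$. As
$\int_0^T\|F(q)\|_w\,dq<\infty$, Minkowski's inequality shows that
$v_F(\cdot,B^{t,x})\in\lp^2([t,T]\times\Omega)$, and the integral in $q$ commutes with
the It\^o integral. Hence
\[
  g(B^{t,x}_T)+\int_s^TF(q,B^{t,x}_q)\,dq
  =u_F(s,B^{t,x}_s)+\int_s^Tv_F(a,B^{t,x}_a)\,dB_a .
\]
Since $F=\Gamma F$ and $\|u_F(s)\|_w\le C$, the pair $(u_F,v_F)(s,B^{t,x}_s)$ is a
square integrable solution of~\eqref{eq:BSDE}. By uniqueness it is
$(Y^{t,x}_s,Z^{t,x}_s)$, and taking $s=t$ gives $u_F=u$.
\end{proof}

The discrete solution satisfies the same formulas, once $U^n$ is corrected between
grid points.

\begin{lemme}\label{en:mildn}
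For $t\in[0,T[$, put $V^n(t):=U^n(t)-(t-\ut)F^n(t)$. Then
\begin{equation}\label{eq:mildn}
  V^n(t)=P^n_{t,T}\,g+\int_t^TP^n_{t,s}F^n(s)\,ds,\qquad
  \Delta^n(t)=Q^n_{t,T}\,g+\int_t^TQ^n_{t,s}F^n(s)\,ds .
\end{equation}
\end{lemme}

\begin{proof}
The operators depend only on $(\ut,\us)$, and $P^n_{t,s}=\mathrm{Id}$,
$Q^n_{t,s}=0$ when $\us=\ut$. So it suffices to treat a grid point $t$, where the
scheme~\eqref{eq:scheme} reads
\[
  U^n(t)=P^n_{t,t+h}U^n(t+h)+hF^n(t),\qquad \Delta^n(t)=Q^n_{t,t+h}U^n(t+h).
\]
Iterating the first identity gives the first formula. Inserting it into the second
identity gives the second formula, because $Q^n_{t,t+h}P^n_{t+h,s}=Q^n_{t,s}$ for
$s\ge t+h$. Indeed, by exchangeability,
$\e[\psi(S_m)\,\xi_1]=\e[\psi(S_m)\,S_m/m]$ for any function $\psi$.
\end{proof}

\section{Main results}

We can now prove the theorem of~\cite{BGGL}. It is stated there for $n\ge n_0$,
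with some $n_0>TL$; the proof below covers every $n>TL$.

\begin{thm}\label{en:main}
Let Assumption~\ref{H:A1} hold and let $r\in[1,\infty[$. There is a constant $C_r$
such that, for all $n>TL$ and $x\in\rset$,
\begin{enumerate}[{\rm(i)}]
\item $W_r(Y^{n,t,x}_s,Y^{t,x}_s)\le C_r\,(1+|x|)^\ep\,n^{-(\alpha\wedge\frac\ep2)}$
\quad for $0\le t\le s\le T$,
\item $W_r(Z^{n,t,x}_s,Z^{t,x}_s)\le
C_r\,\dfrac{(1+|x|)^\ep}{\sqrt{T-s}}\,n^{-(\alpha\wedge\frac\ep2)}$
\quad for $0\le t\le s<T$.
\end{enumerate}
\end{thm}

We deduce it from the following two-point estimates.

\begin{prop}\label{en:twopoint}
Under Assumption~\ref{H:A1}, for all $n>TL$ and $x,y\in\rset$,
\begin{enumerate}[{\rm(i)}]
\item $|u(t,x)-U^n(t,y)|\le C\,d(x,y)$ \quad for $t\in[0,T]$,
\item $|\nabla u(t,x)-\Delta^n(t,y)|\le C\,d(x,y)/\sqrt{T-t}$ \quad for $t\in[0,T[$.
\end{enumerate}
\end{prop}

\begin{proof}
For $t<T$, put $M(t):=D(F(t),F^n(t))$. This function is measurable, since the
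supremum may be taken over rational points. By~\eqref{eq:finite},
$\sqrt{T-t}\,M(t)$ is bounded, with a bound which may for now depend on $n$. We
subtract~\eqref{eq:mildn} from~\eqref{eq:mild} and apply Lemma~\ref{en:key}. As
$D(g,g)\le\|g\|_\ep$, we get
\begin{equation}\label{eq:two}
  D(u(t),V^n(t))\le C+C\int_t^TM(s)\,ds,\qquad
  D(\nabla u(t),\Delta^n(t))\le\frac C{\sqrt{T-t}}+C\int_t^T\frac{M(s)}{\sqrt{s-t}}\,ds .
\end{equation}
Next, $|U^n-V^n|\le h|F^n|$. Since $|F^n(t,y)|\le|F(t,x)|+M(t)\,d(x,y)$ and
$\sqrt h\,w(x)\le C\,d(x,y)$,
\begin{equation}\label{eq:step}
  h\,|F^n(t,y)|\le\Big(\frac{C\sqrt h}{\sqrt{T-t}}+h\,M(t)\Big)\,d(x,y).
\end{equation}
Finally, by Assumption~\ref{H:A1},
\begin{multline*}
  |F(t,x)-F^n(t,y)|\le\|f_t\|_\alpha\,h^\alpha+\|f_x\|_\ep\,|x-y|^\ep\\
  +L\,|u(t,x)-V^n(t,y)|+L\,|\nabla u(t,x)-\Delta^n(t,y)|+Lh\,|F^n(t,y)| .
\end{multline*}
Dividing by $d(x,y)$ and using~\eqref{eq:two} and~\eqref{eq:step}, we obtain
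\[
  (1-Lh)\,M(t)\le\frac C{\sqrt{T-t}}+C\int_t^T\frac{M(s)}{\sqrt{s-t}}\,ds .
\]
By~\eqref{eq:Lh} and Lemma~\ref{en:gronwall}, $M(t)\le C/\sqrt{T-t}$.

Now~\eqref{eq:two} gives (ii), because $\int_t^T(T-s)^{-1/2}(s-t)^{-1/2}ds=\pi$. It
also gives $D(u(t),V^n(t))\le C$. Applying~\eqref{eq:step} at the time $\ut\le T-h$
yields $h|F^n(t,y)|=h|F^n(\ut,y)|\le C\,d(x,y)$, and (i) follows for $t<T$. For
$t=T$, both functions equal $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{en:main}]
Let $(X,X^n)$ be the coupling of Lemma~\ref{en:coupling}. By
Proposition~\ref{en:mild}, \eqref{eq:YZn} and Proposition~\ref{en:twopoint}(i),
\[
  W_r(Y^{n,t,x}_s,Y^{t,x}_s)\le\|u(s,x+X)-U^n(s,x+X^n)\|_{\lp^r}
  \le C_r\,d(x,x)=C_r\,\delta\,w(x).
\]
This is (i). The same argument with Proposition~\ref{en:twopoint}(ii) proves (ii)
when $s=t$ or $s$ is not a grid point.

Let $s\in\,]t,T[$ be a grid point. For $\max(t,s-h)<q<s$ we have
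$Z^{n,t,x}_s=Z^{n,t,x}_q$, so
\[
  W_r(Z^{n,t,x}_s,Z^{t,x}_s)\le\frac{C_r\,\delta\,w(x)}{\sqrt{T-q}}
  +\|\nabla u(q,B^{t,x}_q)-\nabla u(s,B^{t,x}_s)\|_{\lp^r}.
\]
The function $\nabla u$ is continuous, and $\|\nabla u(q)\|_w\le C/\sqrt{T-s}$ by
\eqref{eq:mild} and~\eqref{eq:PQ}. So the last term tends to $0$ as $q\uparrow s$, by
dominated convergence.
\end{proof}

\begin{rem}
The spatial H\"older estimates used in~\cite{BGGL} come out as a consequence. Apply
Proposition~\ref{en:twopoint} at $(x,y)$ and at $(y,y)$, and let $n\to\infty$. This
gives $\|u(t)\|_\ep\le C$ and $\|\nabla u(t)\|_\ep\le C/\sqrt{T-t}$ for the H\"older
seminorms.
\end{rem}

\appendix
\section{Appendix}

\subsection{A Gronwall lemma}

We used the following classical lemma (compare~\cite{Hen81}).

\begin{lemme}\label{en:gronwall}
For $A\ge0$ there is a $\lambda=\lambda(A,T)>0$ such that
$\rho(t):=e^{\lambda(T-t)}/\sqrt{T-t}$ satisfies
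\[
  A\int_t^T\frac{\rho(s)}{\sqrt{s-t}}\,ds\le\frac{\rho(t)}2,\qquad 0\le t<T.
\]
If $M\ge0$ is measurable, $\sqrt{T-t}\,M(t)$ is bounded, and
$M(t)\le\frac A{\sqrt{T-t}}+A\int_t^T\frac{M(s)}{\sqrt{s-t}}\,ds$ on $[0,T[$, then
$M(t)\le2Ae^{\lambda T}/\sqrt{T-t}$.
\end{lemme}

\begin{proof}
Since $e^{-\lambda(s-t)}\le(\lambda(s-t))^{-1/4}$, the integral is at most
$\rho(t)\,(T/\lambda)^{1/4}\int_0^1\theta^{-3/4}(1-\theta)^{-1/2}d\theta$, and we take
$\lambda$ large. The finite number $\mu:=\sup M/\rho$ then satisfies
$\mu\le A+\mu/2$.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:rio}}{Rio's bound}}\label{A:rio}

This subsection can be skipped by a reader who accepts Rio's theorem, and it is not
new. It combines the Stein identity of Sourav Chatterjee \cite[Example~3]{Cha12} with
the interpolation of Michel Ledoux, Ivan Nourdin and Giovanni Peccati
\cite[Proposition~3.4]{LNP15}.

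Let $m\ge1$, let $\eta$ be uniform on $[-1,1]$, and take $\eta$, $G$ and $(\xi_k)$
independent. Put $R:=S_m+\eta$. The variable $\zeta:=\xi_k+\eta$ is uniform on
$[-2,2]$, with $\xi_k=\operatorname{sgn}\zeta$ and $1-\xi_k\eta=2-|\zeta|$. For smooth
$\phi$, integration by parts in $\zeta$ and in $\eta$ gives
\[
  \e[\xi_k\,\phi(R)]=\e[(1-\xi_k\eta)\,\phi'(R)],\qquad
  \e[\eta\,\phi(R)]=\tfrac12\,\e[(1-\eta^2)\,\phi'(R)].
\]
Summing, $\e[R\,\phi(R)]=\e[(m-K)\,\phi'(R)]$ with $K:=S_m\eta-(1-\eta^2)/2$.

For $0<\theta\le\pi/2$, set $R_\theta:=R\cos\theta+\sqrt m\,G\sin\theta$ and
$J_\theta:=m^{-1/2}KG\cos\theta$. Let $\phi$ be smooth with $\phi'$ compactly
supported. The last identity and Gaussian integration by parts yield
\[
  \frac d{d\theta}\,\e[\phi(R_\theta)]=\sin\theta\cos\theta\;\e[K\phi''(R_\theta)]
  =\e[J_\theta\,\phi'(R_\theta)].
\]
The distribution function of $R_\theta$ is jointly smooth and has a positive density,
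so its inverse $q_\theta(p)$ is smooth in $(\theta,p)$. The left-hand side above
therefore equals $\int_0^1\phi'(q_\theta)\,\partial_\theta q_\theta\,dp$. As $\phi'$ is
an arbitrary test function,
$\partial_\theta q_\theta(p)=\e[J_\theta\mid R_\theta=q_\theta(p)]$ for a.e.\ $p$. By the
inequalities of Jensen and Khintchine,
\[
  \|\partial_\theta q_\theta\|_{\lp^r(0,1)}\le\|J_\theta\|_{\lp^r}
  \le m^{-1/2}\big(\|S_m\|_{\lp^r}+\tfrac12\big)\|G\|_{\lp^r}\le c'_r,
\]
where $c'_r$ depends only on $r$. Hence
$W_r(R_\theta,\sqrt m\,G)\le\|q_\theta-q_{\pi/2}\|_{\lp^r(0,1)}\le\pi c'_r/2$. Letting
$\theta\downarrow0$ and using $|R-S_m|\le1$, we obtain~\eqref{eq:rio} with
$c_r=1+\pi c'_r/2$. \qed

\end{document}
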